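\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Preprocessing Disks for Convex Hulls, Simplified}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Convex hull, imprecise points, preprocessing, supersequence}

\begin{document}
\maketitle

\begin{abstract}
An imprecise point is a disk known to contain a point that will be revealed later. L\"offler and Raichel proved that $n$ disks of constant ply and constant radius ratio can be turned, in $O(n\log n)$ time, into a linear-size \emph{supersequence} from which the convex hull of the revealed points is recovered in $O(m)$ time. Here $m$ counts the \emph{unstable} disks, those whose point can affect the combinatorial hull.

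We give a short proof of this theorem, based on two facts. First, once we discard every disk that lies well below and to the left of another, sorting by $y-x$ puts the remaining points in almost the right order. Second, the hull edges at a stable disk never change, so it suffices to compute the hull of the unstable points and splice in edges known in advance. Overlapping disks and unequal radii need no separate treatment: for ply $\Delta$ and radius ratio $\rho$, reconstruction takes $O(\rho^2\Delta m+1)$ time.
\end{abstract}

\section{Introduction}

\subparagraph*{Preprocessing framework.}
Suppose that we know a set $\RR$ of $n$ regions today, and will later receive a \emph{realization} $P$, consisting of one point $p_D$ from each region $D\in\RR$. We may spend time on $\RR$ in a \emph{preprocessing phase} in order to speed up the \emph{reconstruction phase}, in which some structure on $P$ is computed. This model is due to Held and Mitchell~\cite{HM}, and its use for imprecise data to L\"offler and Snoeyink~\cite{LS}.

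\subparagraph*{Convex hull.}
For several classes of disks, $O(n\log n)$ preprocessing allows a triangulation of $P$, and with it the convex hull $\CH(P)$, to be reconstructed in linear time~\cite{HM,LS,KLM,BLMM}. L\"offler and Raichel~\cite{LR} obtain the hull directly from a \emph{supersequence}: a list of disks, with repetitions, in which the hull of every realization can be found in the right order. Appendix~\ref{sec:prior} discusses further work.

\subparagraph*{Sublinear reconstruction.}
If we only ask which disks supply the hull vertices, and in what order, then we need not read every point. Following the approach of van der Hoog et al.~\cite{HKLS1,HKLS2}, the output is then a pointer into a linked list, much of which may have been built beforehand. The main result of~\cite{LR} is that, for disks of constant ply and constant radius ratio, $O(n\log n)$ preprocessing yields a supersequence from which this list is obtained in time proportional to the number of unstable disks.

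\subsection{Contribution}

We give a simpler proof of this result, which is stated as Theorem~\ref{thm:main}.

\subparagraph*{Supersequences.}
The original proof covers the hull boundary by strips and orders the disks strip by strip. It matches the strips to the true hull through the equality of Hausdorff and Fr\'echet distance for convex curves, and finds the disks of each strip in an arrangement of pseudodisks. It treats disjoint unit disks, overlapping unit disks and unequal radii in turn.

We use one order for a whole quarter of the hull, the order by $y-x$. Two centers with nearly the same value of $y-x$ are either close together, or one disk hides the other from that quarter. An area bound therefore makes the problem one-dimensional (Lemma~\ref{lem:packing}). Reconstruction is an insertion sort that drops dominated points, followed by an unmodified Graham scan.

\subparagraph*{Stable disks.}
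In place of the five disk types of~\cite{LR} we use one criterion: a disk is unstable exactly when, in some direction, it is one of at least three candidates for the extreme point (Lemma~\ref{lem:stable}). The same lemma shows that edges at stable disks never change. Sublinear reconstruction then reduces to linear-time reconstruction on the unstable disks alone (Lemma~\ref{lem:splice}).

\subparagraph*{Borrowed ideas.}
The notions of stability, quarter hulls, and smooth and marked supersequences come from~\cite{LR}, as does the idea of looking back a bounded distance during reconstruction. Writing all orders of the intervals over each cell of a line is the one-dimensional construction of~\cite{LR1d}. Passing from the hull to the undominated points is classical~\cite{BKST}, and dominance among imprecise points is studied in~\cite{HKLS2}. The envelope $L$ of Section~\ref{sec:class} describes the intersection of all possible hulls, studied by Nagai and Tokura~\cite{NT}. That a moving hull changes only when three points on its boundary become collinear is familiar from kinetic data structures~\cite{BGH}, and triples of regions serve as witnesses of uncertainty in~\cite{BHKR,BHRRW}.

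\subsection{Model \& Limitations}

As in~\cite{LR}, we work on a real RAM and assume general position. The centers are distinct, no three of them are collinear, and no line is tangent to three disks. The points of a realization are distinct and no three are collinear. We take $n\ge3$.

No lemma of~\cite{LR} is used. Apart from linear-time hulls of sorted points~\cite{Graham,Andrew}, we rely only on two textbook facts about envelopes, stated in Section~\ref{sec:compute}.

The $O(m)$ bound is described in~\cite{LR} as best possible, because the point of an unstable disk cannot be ignored on all realizations. That observation is immediate from the definition, and we claim no stronger lower bound.

\subsection{Organization}

Section~\ref{sec:class} characterizes and computes the stable disks. Section~\ref{sec:defs} defines supersequences and states the results. Sections~\ref{sec:prep} and~\ref{sec:rec} treat the two phases, and Section~\ref{sec:concl} concludes.

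\section{Classifying the Disks}\label{sec:class}

In this section the ply and the radii are arbitrary. A disk $D$ has center $c_D$ and radius $r_D>0$. The \emph{combinatorial hull} of a realization is the cyclic, counterclockwise sequence of the disks that supply its hull vertices.

\begin{definition}
A disk $D$ is \emph{stable} if any two realizations that differ only in $p_D$ have the same combinatorial hull, and \emph{unstable} otherwise.
\end{definition}

A small perturbation does not change the combinatorial hull of a realization, so for the rest of this section we may take the disks to be open. A \emph{placement} is any choice of one point per open disk, possibly degenerate. An ordered pair $DE$ is an \emph{edge} of a placement if all other points lie strictly to the left of the directed line from $p_D$ to $p_E$. For a realization, these are the usual hull edges.

For a unit vector $u$, put
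\begin{gather*}
\lo_D(u)=c_D\cdot u-r_D,\qquad \hi_D(u)=c_D\cdot u+r_D,\\
L(u)=\max_{B\in\RR}\lo_B(u),\qquad A(u)=\{D\in\RR:\hi_D(u)>L(u)\}.
\end{gather*}
The set $A(u)$ holds the candidates for the extreme point in direction $u$:
\begin{equation}\label{eq:cand}
\text{if $p_D$ maximizes $p\cdot u$ in some placement, then $D\in A(u)$.}
\end{equation}
Indeed, $\hi_D(u)>p_D\cdot u\ge p_B\cdot u>\lo_B(u)$ for every $B$.

\begin{lemma}\label{lem:stable}
For a disk $D$, the following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is stable;
\item[(ii)] $|A(u)|\le2$ for every $u$ with $D\in A(u)$;
\item[(iii)] all placements have the same edges incident to $D$ (possibly none).
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose $A(u)$ contains three distinct disks $D,E,F$. For $t$ slightly larger than $L(u)$, the line $\ell=\{p:p\cdot u=t\}$ crosses all three, and every disk has points below $\ell$, that is, with $p\cdot u<t$. Choose, in general position, $p_E$ and $p_F$ on $\ell$ and the points of the disks other than $D,E,F$ below it. Name $E$ and $F$ so that the lower side of $\ell$ is to the left of $p_Ep_F$. Then $EF$ is an edge if $p_D$ is below $\ell$, and is not if $p_D$ is above $\ell$. So $D$ is unstable.

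(ii)$\Rightarrow$(iii). Fix $E\ne D$ and let $G$ be the set of placements with edge $DE$; the argument for $ED$ is symmetric. The space of placements is connected and $G$ is open, so it suffices to show that $G$ is closed.

Let the placement $P$ be a limit of placements in $G$, and let $u$ be an accumulation point of the outer normals of their edges $DE$. In $P$, both $p_D$ and $p_E$ are extreme in direction $u$. If they are distinct and no third point is extreme, then $P\in G$. Otherwise, $p_D$, $p_E$ and a third point are extreme in a common direction: when $p_D=p_E$, turn the supporting line about this point until it meets a third. By~\eqref{eq:cand}, this contradicts (ii).

(iii)$\Rightarrow$(i). Fix all points but $p_D$, and let $H$ be their hull. If $D$ has no edges, the hull of the realization is $H$. If it has edges $ED$ and $DF$, the combinatorial hull is $D$ followed by the path from $F$ to $E$ along $H$. Neither description depends on $p_D$.
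\end{proof}

Call an edge with a stable endpoint \emph{frozen}, and call that endpoint a \emph{stable vertex}. By (iii), every realization has the same frozen edges and the same stable vertices.

\begin{lemma}\label{lem:direction}
For every stable vertex $S$ there is a direction $u_S$ with $A(u_S)=\{S\}$. In every placement, $p_S$ is the unique extreme point in direction $u_S$.
\end{lemma}

\begin{proof}
By (iii), $S$ has an edge in every placement, so $p_S$ is never a convex combination of the other points. Any point in the convex hull of the other disks is a convex combination of one point from each of them. Hence $S$ is disjoint from that hull. The normal $u_S$ of a separating line satisfies $\lo_S(u_S)\ge\hi_E(u_S)$ for all $E\neq S$, so $A(u_S)=\{S\}$. The second claim follows from~\eqref{eq:cand}.
\end{proof}

\subsection{Computing the Classification}\label{sec:compute}

We use two standard facts.

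\begin{fact}[\cite{CS,Sharir}]\label{fact:levels}
Take $N$ continuous functions on the circle, such that any two agree in at most two points and no three agree in a common point. The ordered list of the three largest functions changes $O(N)$ times around the circle.
\end{fact}

\begin{fact}[\cite{PM,Kirkpatrick}]\label{fact:planes}
After $O(N\log N)$ preprocessing, the maximum of $N$ affine functions on $\R^2$ can be evaluated at any point in $O(\log N)$ time.
\end{fact}

\begin{lemma}\label{lem:compute}
The stable disks, the frozen edges and the directions $u_S$ can be computed in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
By general position, Fact~\ref{fact:levels} applies to the functions $\hi_D$, and also to the functions $\lo_D$. For each family, divide and conquer finds the three largest functions in all directions in $O(n\log n)$ time. A merge takes linear time, as only six functions compete on each arc of the overlay of the two halves.

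Overlay the results for the two families. Cut the circle further at the four axis directions, and wherever one of the three largest $\hi_D$ equals $L$. This gives $O(n)$ open arcs, each shorter than $\pi$. On each arc, $L=\lo_B$ for a fixed disk $B$, and $\min(|A(u)|,3)$ is constant. Call the arc \emph{crowded} if this constant is $3$.

The conditions $D\in A(u)$ and $|A(u)|\ge3$ are open in $u$. So, by Lemma~\ref{lem:stable}, $D$ is stable if and only if $\hi_D\le L$ on every crowded arc. On an arc with endpoints $v$ and $w$, this inequality reads $(c_B-c_D)\cdot u\ge r_B+r_D$. It holds on the whole arc if and only if it holds at $v$ and $w$, because each $u$ on the arc equals $av+bw$ with $a,b\ge0$ and $a+b\ge1$. Thus $D$ is stable if and only if
\[
r_D+\max_v\bigl(c_D\cdot v-L(v)\bigr)\le0,
\]
where $v$ ranges over the endpoints of crowded arcs. By Fact~\ref{fact:planes}, this takes $O(\log n)$ time per disk.

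The frozen edges can now be read off the hull of the centers. The directions $u_S$ are found by going through the arcs and arc endpoints at which $|A(u)|=1$.
\end{proof}

\section{The Preprocessing Framework: Definitions and Results}\label{sec:defs}

\subsection{Quarter Hulls}

The \emph{quarter hull} of a point set consists of the hull vertices that are the unique extreme point in some direction of the closed positive quadrant. We list it counterclockwise, from the rightmost point to the topmost. Rotating the plane by right angles gives three more quarter hulls, and every hull vertex is on at least one of the four. The notions below are rotated along with the quarter. Stability, however, always refers to the whole hull.

A point $p$ \emph{dominates} a point $q\ne p$ if $p.x\ge q.x$ and $p.y\ge q.y$. The \emph{key} of $p$ is
\[
\kappa(p)=p.y-p.x.
\]
No point of the quarter hull is dominated, and keys strictly increase along it.

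\subsection{Supersequences}

Given a realization, we identify each entry of a sequence of disks with its point.

\begin{definition}[\cite{LR}]
A sequence of disks from $\RR$, with repetitions allowed, is a \emph{quarter-hull supersequence} if it has the quarter hull of each realization as a subsequence. For $\alpha,\beta\ge1$, it is \emph{$(\alpha,\beta)$-smooth} if in each realization it has two properties:
\begin{itemize}
\item \emph{Distance:} $\kappa(p)\le\kappa(q)+\alpha$ whenever $p$ precedes $q$ and one of them is on the quarter hull.
\item \emph{Packing:} a disk of diameter $d>1$ contains at most $\beta d$ distinct points of the sequence.
\end{itemize}
A sequence of disks with some entries marked is a \emph{marked hull supersequence} if each combinatorial hull, read from a suitable vertex, is a subsequence that uses every marked entry.
\end{definition}

\subsection{Results}

Let $\Delta$ be the \emph{ply} of $\RR$, the largest number of disks with a common point. Scale the plane so that the largest radius is $1$, and let $1/\rho$ be the smallest radius. Put $k=\rho^2\Delta$, and let $m$ be the number of unstable disks. The first three theorems keep the two phases independent of each other.

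\begin{theorem}\label{thm:prep}
A $(6,O(k))$-smooth quarter-hull supersequence of length $O(k^2n)$ can be computed in $O(n\log n+k^2n)$ time.
\end{theorem}

\begin{theorem}\label{thm:rec}
From any $(\alpha,\beta)$-smooth quarter-hull supersequence $\Xi$, the quarter hull of a realization can be computed in $O(\alpha\beta|\Xi|)$ time.
\end{theorem}

\begin{theorem}\label{thm:sub}
Let $\RR$ be classified by Lemma~\ref{lem:compute}. Suppose we have an $(\alpha,\beta)$-smooth quarter-hull supersequence for each quarter, with its unstable entries chained into a list. If these lists have $\mu$ entries in total, the combinatorial hull of a realization can be computed in $O(\alpha\beta\mu+1)$ time.
\end{theorem}

Theorem~\ref{thm:sub} replaces a statement of~\cite{LR} about stability within a single quarter, a notion that we do not need. For constant $\rho$ and $\Delta$, the next theorem is the main result of~\cite{LR}.

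\begin{theorem}[Main theorem]\label{thm:main}
In $O(n\log n+k^2m)$ time we can compute a marked hull supersequence of length $O(n+k^2m)$, in which exactly the entries of stable disks are marked, together with $O(n)$ pointers. From these, the combinatorial hull of any realization can be computed in $O(km+1)$ time.
\end{theorem}

\section{The Preprocessing Phase}\label{sec:prep}

\subsection{Hidden Disks}

Say that $E$ \emph{hides} $D$ if both coordinates of $c_E-c_D$ are at least $2$. Then $p_E$ dominates $p_D$ in every realization, so $D$ is never on the quarter hull. A disk is \emph{exposed} if no disk hides it. We find the exposed disks in $O(n\log n)$ time by sweeping the centers from right to left, keeping the highest center that is at least $2$ to the right of the current one.

\begin{lemma}\label{lem:packing}
Any interval of length $w\ge1$ contains the keys of $O(kw)$ centers of exposed disks.
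\end{lemma}

\begin{proof}
It suffices to treat $w=1$. Fix an exposed disk $D$ with $\kappa(c_D)$ in the interval. Let $E$ be any other such disk, and write $c_E-c_D=(x,y)$, so that $|x-y|\le1$. If $x$ or $y$ were at least $3$, then $E$ would hide $D$. If $x$ or $y$ were at most $-3$, then $D$ would hide $E$. So all these disks lie in the square of side $8$ centered at $c_D$. Each has area at least $\pi/\rho^2$, and no point is covered more than $\Delta$ times. Hence there are at most $64k/\pi$ of them.
\end{proof}

\subsection{Sweeping the Keys}

The keys of the points in a disk $D$ form the interval $I_D=[\kappa(c_D)-\sqrt2\,r_D,\ \kappa(c_D)+\sqrt2\,r_D]$.

Let $U$ and $M$ be disjoint sets of exposed disks. Cut the real line at the endpoints of $I_D$ for each $D\in U$, and at $\kappa(c_D)$ for each $D\in M$. Call the closed intervals between consecutive cuts \emph{cells}. We write the sequence $\Xi(U,M)$ in one pass from left to right:
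\begin{itemize}
\item At a cell $C$, list the disks of $U_C=\{D\in U:C\subseteq I_D\}$, and write this list $|U_C|$ times.
\item At the cut $\kappa(c_D)$ of a disk $D\in M$, write $D$ once and mark it.
\end{itemize}

\begin{lemma}\label{lem:sweep}
The sequence $\Xi(U,M)$ has the following properties.
\begin{enumerate}
\item[(a)] Each disk of $U$ occurs at least once and $O(k^2)$ times. The sequence can be written in $O(n\log n+k^2|U|)$ time.
\item[(b)] In every realization, no key exceeds a later key by more than $6$, and the packing property holds with $\beta=O(k)$.
\item[(c)] In a realization with $p_D=c_D$ for all $D\in M$, every sequence of disks from $U\cup M$ with strictly increasing keys is a subsequence of $\Xi(U,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:packing}, $I_D$ meets the intervals of $O(k)$ exposed disks. So it consists of $O(k)$ cells, each with $|U_C|=O(k)$. After sorting the cuts, the pass takes time linear in $n$ and the output length.

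(b) Every entry $D$ is written while the pass is inside $I_D$. Its key is therefore within $2\sqrt2$ of the position of the pass, and $4\sqrt2<6$. If points lie in a disk of diameter $d>1$, the keys of their centers lie in an interval of length $O(d)$. Lemma~\ref{lem:packing} now gives the packing property.

(c) Assign each disk $D\in U$ of the given sequence to a cell in $I_D$ that contains $\kappa(p_D)$, and each disk of $M$ to its cut. Since keys strictly increase, this assignment respects the order of the pass. A cell $C$ receives at most $|U_C|$ disks, all from $U_C$. Take the $i$th of them from the $i$th copy of the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prep}]
Apply Lemma~\ref{lem:sweep} with $U$ the set of all exposed disks and $M=\emptyset$. The quarter hull consists of exposed disks and has strictly increasing keys.
\end{proof}

\subsection{Marking the Stable Disks}

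\begin{proof}[Proof of Theorem~\ref{thm:main}, preprocessing]
Classify the disks by Lemma~\ref{lem:compute}, and split the directions into four half-open quadrants, numbered counterclockwise. For quadrant $i$, let $U_i$ be the set of unstable disks that are exposed in that quarter. Let $M_i$ be the set of stable vertices $S$ with $u_S$ in the quadrant; these are exposed by Lemma~\ref{lem:direction}. Put $\Xi_i=\Xi(U_i,M_i)$ and $\Xi=\Xi_1\Xi_2\Xi_3\Xi_4$. The bounds on length and time follow from Lemma~\ref{lem:sweep}(a).

To see that $\Xi$ is a marked hull supersequence, take any realization. Perturb it into the open disks so that its points and the centers are together in general position. Then move the points of the stable disks to their centers, one at a time. None of these steps changes the combinatorial hull.

Now give each hull vertex a direction in which it is the unique extreme point, using $u_S$ for a stable vertex $S$. Sorting the vertices by these directions lists the hull counterclockwise. The vertices with direction in quadrant $i$ lie on the $i$th quarter hull, so their keys strictly increase. They consist of $M_i$ and part of $U_i$. By Lemma~\ref{lem:sweep}(c) they form a subsequence of $\Xi_i$. It uses every marked entry, because each disk of $M_i$ occurs only once.
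\end{proof}

\section{The Reconstruction Phase}\label{sec:rec}

\subsection{Standard Reconstruction}

A \emph{staircase} is a set of points none of which dominates another. In order of key, its $x$-coordinates decrease and its $y$-coordinates increase. An entry of a sequence is \emph{timely} if no earlier entry exceeds it in key by more than $\alpha$. In a smooth sequence, all entries on the quarter hull are timely.

\begin{lemma}\label{lem:stairs}
Let $X$ be a sequence of points with the packing property. In $O(\alpha\beta|X|)$ time we can compute a staircase $T\subseteq X$, sorted by key, that contains every undominated point of $X$ having a timely entry.
\end{lemma}

\begin{proof}
Keep $T$ in a doubly linked list, initially empty, and process each entry $p$ as follows.
\begin{enumerate}
\item If the last key in $T$ exceeds $\kappa(p)+\alpha$, skip $p$.
\item Otherwise, walk back from the end of $T$ to the position of $\kappa(p)$. If one of the two neighbors there equals or dominates $p$, skip $p$.
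\item Otherwise, insert $p$, and delete its neighbors for as long as $p$ dominates them.
\end{enumerate}
Testing neighbors suffices to keep $T$ a staircase. A point $q\neq p$ with $\kappa(q)\ge\kappa(p)$ dominates $p$ exactly when $q.x\ge p.x$, and is dominated by $p$ exactly when $q.y\le p.y$. Each condition holds on an initial run of the successors of $p$, and the predecessors are symmetric. An undominated point is in $T$ once a timely entry of it has been processed, and it is never deleted.

The points passed in step~2 form a staircase with keys in $[\kappa(p),\kappa(p)+\alpha]$. The width and height of their bounding box thus sum to at most $\alpha$. By the packing property there are $O(\alpha\beta)$ of them. Deletions are charged to insertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Apply Lemma~\ref{lem:stairs} to the points of $\Xi$. The resulting staircase contains the quarter hull and is sorted by $x$-coordinate, so a Graham scan~\cite{Graham,Andrew} extracts the quarter hull in linear time.
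\end{proof}

\subsection{Sublinear Reconstruction}

Every disk has a pointer $\mathrm{next}$. During preprocessing we set $\mathrm{next}(D)=E$, permanently, for each frozen edge $DE$, and we remember one stable vertex if there is any.

\begin{lemma}\label{lem:splice}
Let $Y\subseteq P$ be a set of points of unstable disks that includes every unstable vertex of $\CH(P)$. Given $\CH(Y)$, the combinatorial hull of $P$ can be output in $O(|Y|+1)$ time.
\end{lemma}

\begin{proof}
For each vertex of $\CH(Y)$ whose pointer is not permanent, set it to its successor on $\CH(Y)$. Consider an edge $DE$ of $\CH(P)$. If it is frozen, then $\mathrm{next}(D)=E$ already. If not, both endpoints are unstable and lie in $Y$, so $DE$ is also an edge of $\CH(Y)$. The pointer of $D$ is not permanent, since all frozen edges belong to $\CH(P)$ and only one edge leaves $D$. So again $\mathrm{next}(D)=E$.

Following the pointers from any vertex of $\CH(P)$ therefore traces the hull. Return the remembered stable vertex. If there is none, then $\CH(Y)=\CH(P)$, and we return any vertex of $\CH(Y)$.
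\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Apply Lemma~\ref{lem:stairs} to each of the four lists. An unstable vertex of $\CH(P)$ lies on some quarter hull. In the list for that quarter it is undominated and has a timely entry, so it ends up in the staircase. Merge the four staircases by $x$-coordinate into one set $Y$, compute $\CH(Y)$ in linear time~\cite{Andrew}, and apply Lemma~\ref{lem:splice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, reconstruction]
During preprocessing, chain the first occurrences of the unmarked disks of each $\Xi_i$ into a list. The four lists have at most $4m$ entries in total. The $i$th list contains all of $U_i$, and hence every unstable disk on the $i$th quarter hull. By Lemma~\ref{lem:sweep}(b), all its entries are timely for $\alpha=6$, and it has the packing property with $\beta=O(k)$. The preceding proof uses nothing else about the lists, so it gives the hull in $O(km+1)$ time.
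\end{proof}

\section{Conclusion \& Future Work}\label{sec:concl}

The ply and the radius ratio enter the proof only through the area bound of Lemma~\ref{lem:packing}. In particular, Lemmas~\ref{lem:compute} and~\ref{lem:splice} hold for arbitrary disks. Any method for linear-time hull reconstruction can thus be run on the unstable disks alone, and then takes $O(m+1)$ time. For example, disjoint disks of arbitrary radii admit linear-time reconstruction after $O(n\log n)$ preprocessing~\cite{KLM}, so they also admit $O(m+1)$-time reconstruction. That method does not use a supersequence. Our argument leaves open whether a linear-size supersequence can achieve the same bound for such disks.

\appendix

\section{Prior Work on Imprecise Convex Hulls}\label{sec:prior}

Ezra and Mulzer~\cite{EM} study hull reconstruction when the regions are lines. Bruce et al.~\cite{BHKR} minimize the number of points that are read, up to a constant factor, for each individual realization. De Berg et al.~\cite{BHRRW} achieve this with polylogarithmic time per point read. Their guarantee on reads is finer than a bound in terms of $m$, but the polylogarithmic overhead means that it does not imply Theorem~\ref{thm:main}.

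L\"offler and Raichel~\cite{LR} asked whether the hull can be extracted in $o(n\log n)$ time from a supersequence that is not smooth. Aghamolaei et al.~\cite{Promise} give an $O(n\sqrt{\log n})$-time algorithm for sequences without repetitions. They also prove an $\Omega(n\log n)$ comparison lower bound when repetitions are allowed, so some condition such as smoothness is needed in Theorem~\ref{thm:rec}.

\end{document}
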